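\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\EE}{\mathop{\mathbb{E}}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{A short solution to the pyjama problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manners proved that, for every $\eps>0$, the plane is covered by finitely many rotations of the set of points whose first coordinate is within $\eps$ of an integer. We give a short proof using an invariant measure, the Cauchy--Schwarz inequality and the Chebyshev polynomials. No form of the $\times2,\times3$ Theorem is involved.

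Manners's theorem also specifies a family of rotations. We recover that sharper statement by a separate short argument, whose only arithmetic input is congruences in $\Z[i]$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\|\cdot\|$ denote distance to the nearest integer. Given $\eps>0$ and a complex number $\theta$ of modulus one, the rotated \emph{pyjama stripe} is the set
\[
  E_\theta:=\{z\in\C \,:\, \|\Re(\theta z)\|<\eps\}\ .
\]

\begin{problem}[Pyjama problem]\label{problem}
Is $\C$ a union of finitely many of the sets $E_\theta$, however small $\eps$ may be?
\end{problem}

The question is due to Iosevich, Kolountzakis and Matolcsi \cite{ikm}. After partial results of Malikiosis, Matolcsi and Ruzsa \cite{mmr}, Manners \cite{manners} showed that the answer is yes, by proving an analogue of Furstenberg's $\times2,\times3$ Theorem \cite{furstenberg} on a quotient of $\C\times\Q_5\times\Q_{13}$. Kravitz and Leng \cite{kl} and then Li \cite{li} bounded the number of rotations, adding entropy methods to the same framework.

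Our aim is brevity. We solve Problem \ref{problem} by an argument of a different kind, and we also give a short proof of the explicit form of the result stated in \cite{manners}. Both proofs use only textbook facts.

\section{Overview of the proof}

\subsection{Statement}

\begin{thm}\label{thm-cover}
For every $\eps>0$ there is a finite set $\Phi$ of algebraic numbers of modulus one such that $\bigcup_{\theta\in\Phi}E_\theta=\C$.
\end{thm}

For the explicit form, put
\[
  \theta_5=\frac{1+2i}{1-2i}\ ,\qquad \theta_{13}=\frac{2+3i}{2-3i}\ ,\qquad
  \Theta_N=\{\theta_5^r\theta_{13}^s \,:\, 0\le r,s\le N\}\ .
\]
By unique factorization in $\Z[i]$, neither $\theta_5$ nor $\theta_{13}$ is a root of unity.

\begin{thm}[{\cite[Theorem 2.1]{manners}}]\label{thm-explicit}
For every $\eps>0$ there are positive integers $n,N$ with the following property. Whenever $\zeta_1,\zeta_2,\zeta_3$ have modulus one and $n(\zeta_1+\zeta_2)=\zeta_3$, the sets $E_\theta$ with $\theta\in\zeta_1\Theta_N\cup\zeta_2\Theta_N\cup\zeta_3\Theta_N$ cover $\C$.
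\end{thm}

\begin{remark}\hspace{0pt}
\begin{enumerate}[label=(\roman*)]
\item Such $\zeta_j$ exist for every $n$, since there is a triangle with sides $n,n,1$. So either theorem by itself answers Problem \ref{problem}.
\item As in \cite{manners}, we use compactness and obtain no bound on the number of rotations.
\end{enumerate}
\end{remark}

\subsection{Invariant measures and chords}

Following \cite{mmr}, we view points of the plane as characters and pass to a compact dual group. If Theorem \ref{thm-cover} fails, there is a rotation-invariant probability measure on discontinuous characters, none of which is small at $1$. We reach a contradiction by showing that its Fourier transform $\varphi$ vanishes away from the origin.

Two uses of Cauchy--Schwarz bound $\varphi(z)^4$ by an average of the values $\varphi(z(u^a-u^b)(u^c-u^d))$, where $u=e^{2i\alpha}$ is any algebraic rotation. Since $\varphi$ is radial, only the lengths of the two chords matter. The length of one chord contains a factor $\sqrt{1-t^2}$, where $t=\cos\alpha$, but the product of two is, up to sign, a \emph{polynomial} in $t$. We may therefore average over $t$ and apply Weyl's method.

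The vanishing of $\varphi$ (Lemma \ref{rigidity}) is a theorem of OpenAI \cite[Theorem 2.3]{openai}, found in work on the chromatic number of the plane. Its proof there passes through Furstenberg--Zimmer towers of compact extensions and a transfinite induction. From \cite[Section 2]{openai} come also the use of the algebraic numbers, Step 1 of our proof of Lemma \ref{rigidity}, and the idea of averaging along a line, which in essence is the linear case of Lemma \ref{weyl}. The passage to polynomials by way of two chords replaces the structure theory, and is new as far as we know.

\subsection{The explicit rotations}

Theorem \ref{thm-explicit} allows too few rotations for this argument, and there we keep the outline of \cite{manners}. In particular, Lemma \ref{zero-limit} and its expand-then-rotate proof are modelled on \cite[Lemma 7.1]{manners}, and the triangle of irrational rotations is Manners's variant of a device from \cite{mmr}. Three changes remove most of the work.
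\begin{itemize}
\item We count cosets of the group of continuous characters, and use Furstenberg's minimal sets \cite[Part IV]{furstenberg} in place of Boshernitzan's induction \cite{boshernitzan}. Torsion points, periodic points and complex balls then need no analysis.
\item Both density statements come from one observation about cosets (Lemma \ref{cosets}). This replaces the $p$-adic description of the dual group and strong approximation.
\item We apply the irrational rotations before invoking compactness, so no finitary rationality lemma is needed.
\end{itemize}

\subsection{Layout of the paper}

Sections \ref{sec-infinitary} and \ref{sec-rigidity} prove Theorem \ref{thm-cover}. Sections \ref{sec-trick} and \ref{sec-finite} prove Theorem \ref{thm-explicit}. The two proofs share only the definitions and observations of Section \ref{sec-limit}.

\subsection{Notation}

We write $\T=\R/\Z$ and $e(t)=e^{2\pi it}$. The symbol $\EE$ denotes an average over a finite set.

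\section{An infinitary reformulation}\label{sec-infinitary}

\subsection{The limit space}\label{sec-limit}

Let $A$ be a countable subring of $\C$, and let $G$ be a subgroup of $A^\times$ that lies on the unit circle and contains $\theta_5$. Let $\Ah$ be the group of all additive homomorphisms $x:A\to\T$. It is compact and metrizable under pointwise convergence, and is an $A$-module via $(ax)(b)=x(ab)$. The characters
\[
  \chi_w(a)=\Re(wa)\bmod 1\qquad(w\in\C)
\]
form a $\sigma$-compact submodule $\CC$, with $a\chi_w=\chi_{aw}$. For $\Phi\subseteq G$ define the closed set
\[
  W(\Phi)=\{x\in\Ah \,:\, \|x(\theta)\|\ge\eps\text{ for all }\theta\in\Phi\}\ ,
\]
so that $\chi_z\in W(\Phi)$ exactly when $z\notin\bigcup_{\theta\in\Phi}E_\theta$.

The set $W:=W(G)$ is $G$-invariant, and
\begin{equation}\label{disjoint}
  W\cap\CC=\emptyset\ .
\end{equation}
Indeed, for any $w\in\C$ the points $\theta_5^rw$ are dense in the circle of radius $|w|$ about $0$, so one of them has real part in $(-\eps,\eps)$.

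\subsection{The rigidity lemma}

Until the end of Section \ref{sec-rigidity}, $A$ is the field of algebraic numbers in $\C$, $G=\{u\in A:|u|=1\}$, and $F=A\cap\R$.

\begin{lemma}[Rigidity lemma]\label{rigidity}
Let $\mu$ be a $G$-invariant Borel probability measure on $\Ah$ with $\mu(\CC)=0$. Then $\varphi(z):=\int e(x(z))\,d\mu(x)$ vanishes for every non-zero $z\in A$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm-cover} given Lemma \ref{rigidity}]
Suppose $W\neq\emptyset$. An abelian group of homeomorphisms of a non-empty compact metric space preserves a Borel probability measure (Markov--Kakutani), so $W$ carries a $G$-invariant one, $\mu$. By \eqref{disjoint} and the lemma,
\[
  \int e(k\,x(1))\,d\mu(x)=\varphi(k)=0
\]
for all integers $k\ne0$. Thus $x(1)$ is uniformly distributed on $\T$, which is absurd as $\|x(1)\|\ge\eps$ on $W$. So $W=\emptyset$. By compactness $W(\Phi)=\emptyset$ for some finite $\Phi\subseteq G$, and then $\bigcup_{\theta\in\Phi}E_\theta=\C$.
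\end{proof}

\section{Proof of the rigidity lemma}\label{sec-rigidity}

\subsection{Polynomial averages}

We need a version of Weyl's equidistribution theorem, which we prove by van der Corput's differencing. Continuity on $F$ or $A$ refers to the usual topology.

\begin{lemma}\label{weyl}
There are non-empty finite sets $S_n\subseteq F\cap[0,1)$ such that
\[
  \lim_{n\to\infty}\ \EE_{t\in S_n}e(x(P(t)))=0
\]
for every discontinuous homomorphism $x:F\to\T$ and every non-constant $P\in F[t]$.
\end{lemma}

\begin{proof}
Let $1,b_1,b_2,\dots$ be a basis of $F$ over $\Q$, and put
\[
  S_n=[0,1)\cap\Big\{q_0+q_1b_1+\dots+q_nb_n \,:\, q_0,\dots,q_n\in\tfrac1{n!}\Z,\ \ 0\le q_1,\dots,q_n<n\Big\}\ .
\]
Each choice of $q_1,\dots,q_n$ contributes $n!$ points, spaced $1/n!$ apart. Fix $h\in F$ and let $n\to\infty$. For $t\in S_n$ we have $t+h\in S_n$ unless one of $q_1,\dots,q_n$ is moved out of $[0,n)$, which happens for a proportion $O_h(1/n)$ of the $t$, or $t+h\notin[0,1)$, which happens for a proportion at most $|h|+1/n!$. So for any $f:F\to\C$ with $|f|\le1$,
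\begin{equation}\label{shift}
  \Big|\EE_{t\in S_n}f(t+h)-\EE_{t\in S_n}f(t)\Big|\le 2|h|+o(1)\ .
\end{equation}

Now take $f(t)=e(x(P(t)))$ and $\lambda=\limsup_n|\EE_{t\in S_n}f(t)|$. We show $\lambda=0$ by induction on $\deg P$. If $P(t)=at+b$ then $f(t+h)=e(x(ah))f(t)$, and \eqref{shift} gives $\lambda\,|e(x(ah))-1|\le2|h|$ for all $h\in F$. As $x$ is discontinuous, $\lambda=0$.

If $\deg P\ge2$, fix $L\ge1$ and a non-zero $h\in F$. By Cauchy--Schwarz,
\[
  \Big|\EE_{t\in S_n}\ \EE_{1\le j\le L}f(t+jh)\Big|^2\le\EE_{1\le j,k\le L}\ \EE_{t\in S_n}e\big(x(P(t+jh)-P(t+kh))\big)\ .
\]
For $j\ne k$ the polynomial on the right has degree $\deg P-1$, so by induction the right side tends to $1/L$. With \eqref{shift} this gives $\lambda\le2L|h|+L^{-1/2}$. Let $h\to0$ and then $L\to\infty$.
\end{proof}

\subsection{The main argument}

\begin{proof}[Proof of Lemma \ref{rigidity}]
\emph{Step 1: almost every $x$ is discontinuous on $F$.}
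For $u\in G$ let $D_u$ be the set of $x\in\Ah$ that are continuous on the line $uF$. These sets are Borel, since $F$ is countable, and have equal measure, since $G$ permutes them transitively. If $v\ne\pm u$ then $A=uF\oplus vF$ with continuous coordinates. Any $x\in D_u\cap D_v$ is therefore continuous on $A$, so extends to a continuous character of $\C$, and so lies in $\CC$. Hence infinitely many of the $D_u$ are pairwise disjoint up to null sets, and $\mu(D_1)=0$.

By Lemma \ref{weyl} and dominated convergence, it follows that
\begin{equation}\label{vanish}
  \lim_{n\to\infty}\ \EE_{t\in S_n}\varphi(P(t))=0\qquad\text{for every non-constant }P\in F[t]\ .
\end{equation}

\emph{Step 2: two chords.}
By invariance $\varphi(z)=\varphi(|z|)$, and $\varphi$ is real because $\overline{\varphi(z)}=\varphi(-z)$. Fix $L\ge1$, and let $a,b,c,d$ range over $\{1,\dots,L\}$. For all $z\in A$ and $u\in G$, invariance and Cauchy--Schwarz give
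\[
  \varphi(z)^2=\Big|\int\EE_a e(x(zu^a))\,d\mu(x)\Big|^2\le\EE_{a,b}\varphi\big(z(u^a-u^b)\big)\ .
\]
Squaring, and then applying the same inequality with $z(u^a-u^b)$ in place of $z$, we obtain
\begin{equation}\label{chords}
  \varphi(z)^4\le\EE_{a,b}\varphi\big(z(u^a-u^b)\big)^2\le\EE_{a,b,c,d}\varphi\big(z(u^a-u^b)(u^c-u^d)\big)\ .
\end{equation}

\emph{Step 3: averaging over $u$.}
Given $t\in F\cap[0,1)$, write $t=\cos\alpha$ and take $u=e^{2i\alpha}$, which lies in $G$. With $k=a-b$ and $l=c-d$,
\[
  |(u^a-u^b)(u^c-u^d)|=|4\sin k\alpha\,\sin l\alpha|=|2\cos(k-l)\alpha-2\cos(k+l)\alpha|=|Q_{k,l}(t)|\ .
\]
Here $Q_{k,l}=2T_{|k-l|}-2T_{|k+l|}$, where $T_j\in\Z[t]$ is the Chebyshev polynomial, of degree $j$, with $T_j(\cos\alpha)=\cos j\alpha$. So \eqref{chords} reads
\[
  \varphi(z)^4\le\EE_{a,b,c,d}\varphi\big(|z|\,Q_{a-b,\,c-d}(t)\big)\qquad\text{for all }t\in F\cap[0,1)\ .
\]
Suppose $z\neq0$, average over $t\in S_n$, and let $n\to\infty$. If $k,l\ne0$ then $|k-l|\ne|k+l|$, so $Q_{k,l}$ is non-constant and the corresponding term tends to zero by \eqref{vanish}. The terms with $a=b$ or $c=d$ contribute at most $2/L$. Hence $\varphi(z)^4\le2/L$ for every $L$, and $\varphi(z)=0$.
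\end{proof}

This completes the solution of the pyjama problem.

\section{The explicit rotations}\label{sec-trick}

We return to the setting of Section \ref{sec-limit}, now with
\[
  A=\Z[i][1/65]\ ,\qquad G=\{\theta_5^r\theta_{13}^s \,:\, r,s\in\Z\}\ .
\]
Note that every non-zero element of $A$ divides some positive integer in $A$.

\begin{lemma}[Finiteness lemma]\label{finite}
A closed $G$-invariant set $Y\subsetneq\Ah$ meets only finitely many cosets of $\CC$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm-explicit} given Lemma \ref{finite}]
By \eqref{disjoint} the lemma applies to $W$. The finitely many cosets meeting $W$ are permuted by $\theta_5$, so $(\theta_5^r-1)W\subseteq\CC$ for some $r\ge1$. Choose a positive integer $n$ divisible in $A$ by $\theta_5^r-1$. Then $nW\subseteq\CC$, so by \eqref{disjoint} there are no $x,y\in W$ with $n(x+y)\in W$.

Let $\Phi_j=\{\theta_5^r\theta_{13}^s:|r|,|s|\le j\}$. The compact sets
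\[
  \{(x,y)\in\Ah\times\Ah \,:\, x,\ y,\ n(x+y)\in W(\Phi_j)\}
\]
decrease with $j$ and have empty intersection, so one of them is empty. Fix such a $j\ge1$. For any $z\in\C$ we have $n(\chi_{\zeta_1z}+\chi_{\zeta_2z})=\chi_{\zeta_3z}$, so one of these three characters lies outside $W(\Phi_j)$. Thus the $E_\theta$ with $\theta\in\zeta_1\Phi_j\cup\zeta_2\Phi_j\cup\zeta_3\Phi_j$ cover $\C$. Multiplying every $\theta$ by $(\theta_5\theta_{13})^j$ rotates this covering, and replaces $\Phi_j$ by $\Theta_{2j}$.
\end{proof}

\section{Proof of the finiteness lemma}\label{sec-finite}

\subsection{Two density statements}

Write $G^{(m)}=\{\theta^m:\theta\in G\}$.

\begin{lemma}\label{cosets}
Let $H_1\subseteq H_2\subseteq\cdots$ be subgroups of $\Ah$, and suppose that $0$ is the only element of $A$ at which all members of $\bigcup_kH_k$ vanish. If a closed set $Y\subseteq\Ah$ contains a coset of each $H_k$, then $Y=\Ah$.
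\end{lemma}

\begin{proof}
Let $x_k+H_k\subseteq Y$, and let $x$ be a subsequential limit of the $x_k$. Then $x+\bigcup_kH_k\subseteq Y$. By Pontryagin duality, a subgroup of $\Ah$ with trivial annihilator is dense.
\end{proof}

\begin{lemma}\label{zero-limit}
Let $m\ge1$, and let $Y\subseteq\Ah$ be closed and $G^{(m)}$-invariant. If $0$ lies in the closure of $Y\setminus\CC$, then $Y=\Ah$.
\end{lemma}

\begin{proof}
Replacing $m$ by a multiple, we may assume $12\mid m$. Write $R=\Z[i]$. Take $y_k\in Y\setminus\CC$ with $y_k\to0$, and choose $w_k\to0$ in $\C$ such that $\chi_{w_k}$ agrees with $y_k$ at $1$ and $i$. The characters $v_k=y_k-\chi_{w_k}$ are non-zero, vanish on $R$, and tend to $0$.

By partial fractions, $A$ is the sum of the four rings $R[1/\varpi]$ with $\varpi\in\{1\pm2i,\,2\pm3i\}$. Passing to a subsequence, we may fix $\varpi$ such that no $v_k$ vanishes identically on $R[1/\varpi]$. Put
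\[
  p=\varpi\overline{\varpi}\ ,\qquad\sigma=\overline{\varpi}/\varpi\in G\ ,\qquad d=65/\varpi\ ,\qquad B=R[1/d]\ ,
\]
and let $\tau$ be whichever of $\theta_5,\theta_{13}$ is not $\sigma^{\pm1}$. Then $A=B[1/\varpi]$, and $\overline{\varpi}$ and $\tau$ are units of $B$.

\emph{Step 1: some non-zero $y\in Y$ vanishes on $B$.}
Let $s=s_k\ge0$ be the largest multiple of $m$ such that $v_k$ vanishes on $\varpi^{-s}R$, and let $y$ be a subsequential limit of $\sigma^sv_k$. Then $y\in Y$, because $\sigma^sy_k-\sigma^sv_k=\chi_{\sigma^sw_k}\to0$.

Fix $j\ge0$. The group $d^{-j}R/R$ is finite and $v_k\to0$, so for large $k$ the character $v_k$ vanishes on $d^{-j}R$. It then vanishes on
\[
  \varpi^{-s}R+d^{-j}R=\varpi^{-s}d^{-j}R\supseteq\sigma^sd^{-j}R\ .
\]
Hence $y$ vanishes on every $d^{-j}R$, that is, on $B$. On the other hand, $\sigma^s\varpi^{-m}R+R=\varpi^{-s-m}R$, so by the maximality of $s$ each $\sigma^sv_k$ induces a non-zero character of the finite group $\varpi^{-m}R/R$. Hence $y\ne0$.

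\emph{Step 2: $Y$ contains large cosets.}
We have $B/\varpi^jB\cong\Z/p^j\Z$ for all $j\geq1$. Since $p-1\mid m$ and $\tau^m\ne1$, the exact power of $\varpi$ dividing $\tau^m-1$ is $\varpi^c$ for some $c\ge1$. For an odd prime $p$, an integer that is $1$ modulo $p^c$ but not modulo $p^{c+1}$ generates all residues congruent to $1$ modulo $p^c$, modulo any higher power of $p$. So, given $b\in B$ and $j>c$, there is an $r$ with $\tau^{mr}\equiv1+\varpi^cb\pmod{\varpi^jB}$. The characters $\tau^{mr}y$ and $(1+\varpi^cb)y$ then agree on $\varpi^{-j}B$. Letting $j\to\infty$, we get $y+\varpi^cBy\subseteq Y$. Applying $\sigma^{mk}$ shows that $Y$ contains a coset of
\[
  H_k:=\varpi^{c-mk}By
\]
for every $k\ge1$. These subgroups increase, and their union is $Ay$.

Suppose all members of $Ay$ vanish at some $a\ne0$. Then $y$ vanishes on $aA$, which contains a positive integer $q$. As $p$ is a unit of $A$ we may take $q$ prime to $p$, and we have $qy=0$. But $y$ vanishes on $B$, so each of its values has order a power of $p$. This forces $y=0$, a contradiction. So Lemma \ref{cosets} applies, and $Y=\Ah$.
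\end{proof}

\subsection{The main argument}

\begin{proof}[Proof of Lemma \ref{finite}]
Suppose $Y$ meets infinitely many cosets of $\CC$. Let $Y'$ be the set of $x\in Y$ such that $Y\cap U$ meets infinitely many cosets for every neighbourhood $U$ of $x$. This set is closed and $G$-invariant, and is non-empty by compactness.

Fix $k\ge1$ and let $H_k=\{x\in\Ah:2^kx=0\}$, the dual of the finite ring $A/2^kA$. If $m$ is the number of units of this ring, then $G^{(m)}$ fixes $H_k$ pointwise. By Zorn's lemma, $Y'$ has a minimal non-empty closed $G^{(m)}$-invariant subset $M$.

Any $x\in M$ is a limit of points of $Y\setminus(x+\CC)$. So the closed $G^{(m)}$-invariant set $Y-M$ satisfies the hypothesis of Lemma \ref{zero-limit}, and $Y-M=\Ah$. Thus for each $h\in H_k$ the set $M\cap(Y-h)$ is non-empty. It is also closed and $G^{(m)}$-invariant, so it equals $M$. Therefore $M+H_k\subseteq Y$.

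We have shown that $Y$ contains a coset of every $H_k$. Since $\bigcap_k2^kA=\{0\}$, Lemma \ref{cosets} gives $Y=\Ah$, a contradiction.
\end{proof}

\end{document}
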